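\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{ASEP behind a moving wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study the asymmetric simple exclusion process, with any non-zero drift to the right, whose particles are confined by a deterministically advancing wall. We determine the joint limit law of finitely many particle positions, observed at possibly different times. It is given by variational problems in independent directed landscapes, one for each characteristic that joins an observed particle to the wall or to the initial configuration. Earlier theorems for this model concern one particle at one time in the totally asymmetric case.

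The limiting barrier functions need only be lower semicontinuous. The quadratic growth assumed so far is replaced by growth of order $(\kappa\log|\tau|)^{2/3}$ with $\kappa>3/4$, and we show that the constant $3/4$ cannot be lowered.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process (\emph{ASEP}), particles on $\Z$ try to jump one step to the right at rate $R$ and one step to the left at rate $L<R$. Jumps to occupied sites are cancelled. We fix $q=L/R\in[0,1)$ and choose the unit of time so that $R-L=1$. The case $q=0$ is the totally asymmetric process (\emph{TASEP}).

ASEP belongs to the Kardar-Parisi-Zhang universality class. For the step initial condition, in which exactly the sites of $\Z_{\le0}$ are occupied, its one-point fluctuations were found by Tracy-Widom~\cite{TW}. Aggarwal-Corwin-Hegde~\cite{ACH1,ACH2} proved its convergence to the directed landscape of Dauvergne-Ortmann-Vir\'ag~\cite{DOV} and to the KPZ fixed point of Matetski-Quastel-Remenik~\cite{MQR}.

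Borodin-Bufetov-Ferrari~\cite{BBF} placed a deterministically moving wall in front of TASEP with the step initial condition. Their main result, Theorem~4.4 there, treats a particle that feels the wall in a single time window. Its fluctuations at time $T$, on the scale $T^{1/3}$, have the limit law
\begin{equation}\label{eqIntro}
\Pb\Big(\sup_{\tau\in\R}\{\cA_2(\tau)-g(\tau)\}\le S\Big),
\end{equation}
where $\cA_2$ is the Airy$_2$ process. The rescaled wall has to converge locally uniformly to a piecewise continuous $g$, to stay above $\tau^2/2-M$ in the window, and to be macroscopically out of reach elsewhere. Ferrari-Gernholt~\cite{FG} allowed finitely many windows and obtained products of laws~\eqref{eqIntro}. Gernholt~\cite{G} treated other initial conditions. All three works concern the one-point distribution at $q=0$, assume quadratic growth, and start from an exact identity that is specific to TASEP.

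Our main results, Theorems~\ref{ThmOne} and~\ref{ThmJoint}, go further in three respects. First, they hold for \emph{every} $q\in[0,1)$. Second, they give the \emph{joint} law of any finite number of particles at any macroscopic times. Third, the quadratic lower bound is replaced by
\begin{equation}\label{eqIntroLog}
(\kappa\log(1+|\tau|))^{2/3}-M,\qquad \kappa>3/4,
\end{equation}
while for each $\kappa<3/4$ the conclusion can fail (Proposition~\ref{PropSharp}). We also allow general deterministic initial configurations, countably many windows, and lower semicontinuous $g$. To our knowledge, even the one-point statement for a wall of constant speed is new for $q>0$, and the threshold~\eqref{eqIntroLog} is new for $q=0$ as well. For $q=0$, joint laws could also be approached through last passage percolation and the results of Dauvergne-Vir\'ag~\cite{DV}. No such representation is available for $q>0$.

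As an application, take the step initial condition and a wall leaving the origin with speed $v\in(0,1)$. In the region slowed down by the wall, the particle positions converge jointly in space and time to the KPZ fixed point with flat initial data. At the edge of that region the limit has half-flat initial data. A wall with a macroscopic head start creates a shock, at which we find a product of GOE and GUE Tracy-Widom laws. Product laws at shocks go back to Ferrari-Nejjar~\cite{FN} for TASEP; see Nejjar~\cite{N} for hard shocks in ASEP.

The proof replaces the exact identity by two inequalities. Monotonicity gives a pathwise upper bound on the height function, in terms of step initial conditions placed along the wall. For the lower bound we follow~\cite{BBF} in using the color-position symmetry. It produces an ASEP whose particles are frozen by a wall approaching from behind. For $q>0$ the frozen particles do influence those ahead of them, but we show that this costs only logarithmically many labels. The resulting bound holds in law and at one point. Since it asymptotically matches the pathwise bound, the latter is sharp with high probability, and joint laws follow.

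The device of upgrading a pathwise inequality through equality in law is due in this context to Parekh~\cite{P}, and is used in~\cite{ACH1,ACH2} and by Dauvergne-Zhang~\cite{DZ}. It also underlies the slow decorrelation argument of Corwin-Ferrari-P\'ech\'e~\cite{CFP}. Our deepest input is the convergence theorem of~\cite{ACH1}. Other borrowed ideas are credited where they appear.

Some situations are not covered. We do not treat a wall that is critical throughout a macroscopic time interval, nor the value $\kappa=3/4$. Our windows sit at distinct macroscopic locations, whereas \cite[Remark~2.4]{FG} also allows mesoscopic separation for TASEP.

Section~\ref{SectFree} contains the estimates for ASEP without a wall. The two inequalities are proved in Section~\ref{SectComparison}. In Section~\ref{SectLimit} we state the main theorems, apply them, and prove them. The results taken from the literature are stated in Appendix~\ref{App}.

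\section{Estimates for the process without a wall}\label{SectFree}

This section provides two tools.
\begin{itemize}
\item Proposition~\ref{PropMax} bounds the largest fluctuation in a space-time square of side $T^{2/3}$, with the optimal constant in the exponent.
\item Proposition~\ref{PropLandscapes} shows that distinct characteristics carry independent directed landscapes.
\end{itemize}

\subsection{Height functions}

Every bond $(z,z+1)$, called bond $z$, has a right clock of rate $R$ and a left clock of rate $L$. All processes use the same clocks (the basic coupling), and trajectories are right-continuous. The \emph{height} $h(z)$ of a configuration is the number of particles strictly to the right of $z$. A ring of the right or left clock of bond $z$ replaces $h(z)$ by
\begin{equation}\label{eqUpdate}
\min\{h(z-1),h(z+1)+1\}\quad\text{or}\quad\max\{h(z-1)-1,h(z+1)\},
\end{equation}
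respectively. These maps are monotone and commute with adding constants. Hence inequalities $h\le h'+\mathrm{const}$ are preserved in time. Also, a region on which two height functions disagree spreads in each direction at most like a Poisson process of rate $R+L$.

A \emph{point} is an element of $\Z\times[0,\infty)$. For points $p=(y,s)$ and $p'=(x,t)$ with $s\le t$, let $h(p;p')$ be the height at site $x$ and time $t$ of the ASEP started at time $s$ with exactly the sites $\le y$ occupied. Write $h(p')=h((0,0);p')$. The variable $h(p;p')$ depends only on the clocks during $(s,t]$ and has the law of $h(p'-p)$. Every height function satisfies $h(z)\le h(y)+(y-z)_+$, so monotonicity gives
\begin{equation}\label{eqSub}
h(p;p'')\le h(p;p')+h(p';p'')
\end{equation}
for points ordered in time.

The hydrodynamic approximation of $h(z,u)$ is
\begin{equation}\label{eqH}
H(z,u)=\max_{0\le\rho\le1}\{\rho(1-\rho)u-\rho z\}=(-z)_++\frac{(u-|z|)_+^2}{4u},
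\end{equation}
the last term being $0$ for $u=0$. Throughout, $\chi=\rho(1-\rho)$. For $|z|<u$ and any $\rho$,
\begin{equation}\label{eqExpand}
H(z,u)=\chi u-\rho z+\frac{(z-(1-2\rho)u)^2}{4u}.
\end{equation}
For $|z|<u$ we define the scale of fluctuations, and with it the normalized fluctuation, by
\begin{equation}
\sigma(z,u)=\Big(\frac{1-z^2/u^2}{4}\Big)^{2/3}u^{1/3},\qquad
X(p;p')=\frac{H(p'-p)-h(p;p')}{\sigma(p'-p)}.
\end{equation}
Again $X(p')=X((0,0);p')$. Note that $\sigma((1-2\rho)u,u)=\chi^{2/3}u^{1/3}$.

\subsection{A maximal inequality}

A low value of the height can still be seen at a later time. The next lemma expresses this in the manner of Ottaviani's inequality. The corresponding argument for last passage times is due to Basu-Sidoravicius-Sly~\cite{BSS}.

\begin{lem}\label{LemRestart}
Let $F$ be a set of points. To each $p\in F$ attach a later point $p^+$ and real numbers $a_p,b_p$. Let $E=\{h(p)\le a_p\text{ for some }p\in F\}$, and let $G$ be an event that contains $\{h(p^+)\le a_p+b_p\}$ for every $p\in F$. Then
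\begin{equation}
\Pb(E\cap G)\ge\Pb(E)\inf_{p\in F}\Pb(h(p;p^+)\le b_p).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $F$ is finite and order it by time, breaking ties arbitrarily. Let $E_p$ be the event that $p$ is the first point with $h(p)\le a_p$. These events partition $E$. Each $E_p$ is independent of $h(p;p^+)$, and $E_p\cap\{h(p;p^+)\le b_p\}\subseteq G$ by~\eqref{eqSub}. Summing over $p$ gives the claim.

In general, split $F$ into countably many classes according to the site of $p$ and the value of $\lfloor a_p\rfloor$. Every set of real numbers has a countable subset such that each of its elements is a limit of a non-increasing sequence from that subset. By right-continuity of the integer-valued heights, $E$ is therefore unchanged if $F$ is replaced by a suitable countable subset. Exhaust this subset by finite ones.
\end{proof}

For $\e>0$ put $\cC_\e=\{(z,u):|z|+\e T\le u\le T/\e\}$. By a \emph{square} we mean an axis-parallel space-time square of side $T^{2/3}$.

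\begin{prop}\label{PropMax}
Let $\e>0$ and $0<\lambda<4/3$. There is a constant $C$ such that for all large $T$, every square $B$ meeting $\cC_\e$, and all $S\in[0,\log T]$,
\begin{equation}
\Pb(X(p)\ge S\text{ for some }p\in B)\le Ce^{-\lambda S^{3/2}}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\delta>0$ with $\frac43(1+\delta)^{-1/2}>\lambda$. The constants below do not depend on $T,B,S$. Take $(z_0,u_0)\in B\cap\cC_\e$ and write $z_0=(1-2\rho)u_0$. Then $\rho$ lies in a compact subset of $(0,1)$ determined by $\e$. For all $p\in B$ we use the same point $p^+=(\lfloor(1+\delta)z_0\rfloor,(1+\delta)u_0)$.

The vectors $p$, $p^+-p$ and $p^+$ have time coordinates of order $T$ and lie within $O(T^{2/3})$ of the ray $z=(1-2\rho)u$. By~\eqref{eqExpand} and the definition of $\sigma$,
\[
H(p)+H(p^+-p)\le H(p^+)+C_1T^{1/3},\qquad
\frac{\sigma(p)}{\sigma(p^+)}=(1+\delta)^{-1/3}+O(T^{-1/3}).
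\]
Put $a_p=H(p)-S\sigma(p)$ and $b_p=H(p^+-p)+C_2T^{1/3}$. By Lemma~\ref{LemTails}(a), we can choose $C_2$ so that $\Pb(h(p;p^+)\le b_p)\ge1/2$ for all $p\in B$. Lemma~\ref{LemRestart} then bounds the probability in question by
\[
2\,\Pb\big(X(p^+)\ge(1+\delta)^{-1/3}S-C_3\big).
\]
By Lemma~\ref{LemTails}(b), $\Pb(X(p^+)\ge S')\le\exp(-(\frac43-o(1))S'^{3/2})$ uniformly for $0\le S'\le\log T$. The choice of $\delta$ completes the proof.
\end{proof}

\subsection{Decoupling of characteristics}

A \emph{characteristic} is a line $\ell=\{(b+(1-2\rho)r,r):r\ge0\}$ with $b\in\R$ and $\rho\in(0,1)$. We say that a $T$-dependent point $(y,s)$ \emph{converges along $\ell$ to} $(w,r)$ if
\[
\frac{y-bT-(1-2\rho)s}{2\chi^{1/3}T^{2/3}}\to w,\qquad \frac sT\to r.
\]
An example is $[w,r]=(\lfloor bT+(1-2\rho)rT+2\chi^{1/3}wT^{2/3}\rfloor,rT)$. For $p=(y,s)$ and $p'=(x,t)$ set
\begin{equation}\label{eqLT}
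\cL^\ell_T(p;p')=\frac{\chi(t-s)-\rho(x-y)-h(p;p')}{\chi^{2/3}T^{1/3}}.
\end{equation}
By~\eqref{eqSub}, $\cL_T^\ell$ is superadditive. Let $\cL^\ell$ denote independent directed landscapes, one for each characteristic under consideration.

\begin{prop}\label{PropLandscapes}
Consider finitely many triples $(\ell,p,p')$ such that $p$ and $p'$ converge along $\ell$ to $(w,r)$ and $(w',r')$, with $r<r'$. The same $\ell$ may occur several times. Then, jointly in law, $\cL^\ell_T(p;p')\to\cL^\ell(w,r;w',r')$. Equivalently, by~\eqref{eqExpand},
\begin{equation}\label{eqXlimit}
X(p;p')\to(r'-r)^{-1/3}\Big(\cL^\ell(w,r;w',r')+\frac{(w-w')^2}{r'-r}\Big).
\end{equation}
\end{prop}

\begin{proof}
For a single triple the claim follows from translation invariance and Theorem~\ref{ThmACH}, used with $(t-s)/(r'-r)$ in place of $T$.

Let $D\supseteq\mathbb Q$ be a countable additive group containing the coordinates of all limit points. Consider the variables $Y_T=\cL_T^\ell(p;p')$ together with all $\cL_T^\ell([w,r];[w',r'])$ having coordinates in $D$. This countable family is tight, so we may pass to a subsequential limit. By Theorem~\ref{ThmACH}, for each $\ell$ the limit of the second group of variables extends to a directed landscape, which we call $\cL^\ell$. We have to identify the limits $Y$ of the $Y_T$ and to prove independence.

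\emph{Identification.} For small rational $\delta>0$, superadditivity gives
\[
Y_T\ge\cL_T^\ell(p;[w,r+\delta])+\cL_T^\ell([w,r+\delta];[w',r'-\delta])+\cL_T^\ell([w',r'-\delta];p').
\]
By the case of a single triple, the first and last terms each converge in law to $\delta^{1/3}\cA_2(0)$. Thus for every $a>0$,
\[
\Pb\big(Y<\cL^\ell(w,r+\delta;w',r'-\delta)-2a\big)\le2\,\Pb(\delta^{1/3}\cA_2(0)\le-a).
\]
Letting $\delta\to0$ and using the continuity of $\cL^\ell$, we get $Y\ge\cL^\ell(w,r;w',r')$ almost surely. The two sides have the same law, so they are equal almost surely.

\emph{Independence.} Call a compact time interval $I$ with endpoints in $D$ \emph{short} if, during $I$, any two distinct lines of our family are more than $6(R+L)|I|$ apart. Let $\cF_I^\ell$ be generated by the values of $\cL^\ell$ with both times in $I$.

Let $r,r'\in I$. Delete all clocks at distance more than $3(R+L)|I|T$ from the site $bT+(1-2\rho)T\min I$. By the bound on the spreading of disagreements, this leaves $\cL_T^\ell([w,r];[w',r'])$ unchanged with probability tending to $1$. For short $I$, the remaining sets of clocks are disjoint for distinct $\ell$. Intervals with disjoint interiors use independent clocks in any case. Therefore, for any family of short intervals with disjoint interiors, the $\sigma$-algebras $\cF^\ell_I$ indexed by all pairs $(\ell,I)$ are independent.

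The lines cross at finitely many times. The complement of these times can be tiled, locally finitely, by short intervals. By the composition law~\eqref{eqComposition}, the $\cF_I^\ell$ of this tiling determine $\cL^\ell$ strictly between consecutive crossing times. Continuity extends this to the crossing times, and another use of~\eqref{eqComposition} to all non-negative times. Hence the $\cL^\ell$ are independent.
\end{proof}

\section{Comparison of ASEPs with and without a wall}\label{SectComparison}

A \emph{wall} is a non-decreasing function $f:[0,\infty)\to\Z_{\ge0}$ with $f(0)=0$. A jump immediately after time $0$ is allowed, and a real-valued wall is replaced by its integer part. In the ASEP with wall $f$, a ring of bond $z$ at time $s$ is used only if $z<f(s)$.

The initial configuration $\eta_0$ is deterministic, has infinitely many particles, and is empty on $\Z_{>0}$. Let $h_0$ be its height. We denote the height at time $t$ by $h^f(x,t)$ and the particle positions by $x_1^f(t)>x_2^f(t)>\cdots$. Thus
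\begin{equation}\label{eqParticleHeight}
x_n^f(t)>x\iff h^f(x,t)\ge n.
\end{equation}
The wall and the initial configuration play the same role below. We combine them into the \emph{boundary}
\begin{equation}
\partial_t=\{(y,0):y\in\Z_{\le0}\}\cup\{(f(s),s):0\le s\le t\}.
\end{equation}
At every $(y,s)\in\partial_t$ the height is deterministic: $h^f(y,s)=h_0(y)$, which is $0$ on the wall. Finally, put
\begin{equation}
\delta_k(t)=R(1+Rt)q^{k+1}.
\end{equation}

\begin{prop}\label{PropComparison}
Let $o=(x,t)$ be a point.
\begin{itemize}
\item[(a)] For every $p=(y,s)\in\partial_t$, almost surely $h^f(o)\le h_0(y)+h(p;o)$.
\item[(b)] For all integers $n\ge1$ and $k,m\ge0$,
\begin{equation}\label{eqLower}
\begin{aligned}
\Pb(h^f(o)\ge n)\ge{}&\Pb\big(h_0(y)+h(o-p)\ge n+(m+1)k\ \ \forall\,p=(y,s)\in\partial_t\big)\\
&-2^m\delta_k(t)-\Pb(\Xi>x+2^m),
\end{aligned}
\end{equation}
where $\Xi$ is Poisson distributed with mean $(R+L)t$.
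\end{itemize}
\end{prop}

Part (a) involves many ASEPs observed at one point, while (b) involves one ASEP observed at many points. For $q=0$, taking $k=0$ and $m\to\infty$ in (b) gives one half of the identities in \cite[Proposition~3.1]{BBF} and \cite[Theorem~2.1]{G}. The proof is in Section~\ref{SectProofComparison}.

\subsection{Overtaking in multi-species ASEP}

The next lemma controls overtaking by means of a blocking measure. This idea is known: see Bal\'azs-Sepp\"al\"ainen~\cite{BS}, and~\cite{QS,ACH2} for the use of overtaking bounds in comparing ASEPs with different initial data. We give the proof because the wall has to be included.

\begin{lem}\label{LemOvertake}
Let $\eta^1\le\eta^2\le\eta^3$ sitewise, where $\eta^3$ has a right-most particle and $\eta^2-\eta^1$ consists of the $n$ right-most particles of $\eta^3-\eta^1$. Run the three ASEPs with the same wall, or all without a wall, and let $h^1,h^2,h^3$ be their heights. With probability at least $1-\delta_k(t)$,
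\begin{equation}\label{eqOvertake}
h^2(z,u)\ge\min\{h^1(z,u)+n,\ h^3(z,u)-k\}\quad\text{for all }z\in\Z,\ u\le t.
\end{equation}
\end{lem}

\begin{proof}
We may assume $n\ge1$. The sitewise order is preserved by the basic coupling. At time $u$, label the particles of $\eta^3-\eta^1$ by $1,2,\ldots$ from right to left. Let $A_u$ be the set of labels of those that belong to $\eta^2$. Then $A_0=\{1,\ldots,n\}$.

The labels to the right of $z$ are $1,\ldots,i$ with $i=h^3(z,u)-h^1(z,u)$. If $\max A_u\le n+k$, then $|A_u\cap[1,i]|\ge\min\{n,i-k\}$, which is~\eqref{eqOvertake}. So it suffices to bound the probability that $\max A_u>n+k$ for some $u\le t$.

The set $A_u$ changes only when two labels $i+1,i$ occupy the ends of a usable bond and a clock of that bond rings. An element of $A_u$ then moves from $i+1$ to $i$ at rate $R$, or from $i$ to $i+1$ at rate $L$, subject to exclusion. If $q=0$, nothing ever moves. Let $q>0$. Such rings do not affect $(\eta^1,\eta^3)$, so we may take them from a second, independent family of clocks indexed by the pairs $(i,i+1)$. Conditionally on the trajectory of $(\eta^1,\eta^3)$, the process $A_u$ is then an exclusion process on the labels whose bonds are switched on and off at deterministic times.

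The probability measure $\nu(A)\propto q^{\sum_{i\in A}i}$ on $n$-element sets of labels is reversible for each bond separately. A copy $A^*_u$ started from $\nu$ therefore has law $\nu$ at all times. If it uses the same clocks, then $\max A_u\le\max A_u^*$ by monotonicity. When there are infinitely many labels, the generating function of partitions in a rectangle gives, for $j\ge1$,
\[
\nu(\max A<n+j)=\prod_{i=0}^{n-1}(1-q^{j+i}).
\]
Hence $\nu(\max A\ge n+j)\le q^j/(1-q)=Rq^j$ for all $j\ge0$. With finitely many labels, $\nu$ is the same measure conditioned on an upper bound for $\max A$, so the estimate persists.

Finally, $\max A^*$ can pass from $n+k$ to $n+k+1$ at rate at most $L$. Thus
\[
\Pb(\max A_u^*>n+k\text{ for some }u\le t)\le Rq^{k+1}+Lt\,Rq^k=\delta_k(t).\qedhere
\]
\end{proof}

\subsection{The dual process}

For $y\le0$, let $h_y^f$ be the height of the ASEP with wall $f$ started with exactly the sites $\le y$ occupied.

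\begin{lem}\label{LemDual}
For $o=(x,t)$ and integers $n\ge1$, $k\ge0$,
\begin{multline}\label{eqDual}
\Pb\big(h_0(y)+h^f_y(o)\ge n\ \ \forall\,y\le0\big)\\
\ge\Pb\big(h_0(y)+h(o-p)\ge n+k\ \ \forall\,p=(y,s)\in\partial_t\big)-\delta_k(t).
\end{multline}
\end{lem}

\begin{proof}
The first step follows \cite[Section~3]{BBF}. Consider the multi-species ASEP with wall $f$ in which site $i$ initially has color $i$. Let $\pi(i)$ be the color at site $i$ at time $t$. This process applies the operator $W_z$ of Lemma~\ref{LemSymmetry} at rate $R$ on each usable bond $z$. Regarding the colors $\le y$ as particles produces the processes $h_y^f$, jointly in $y$.

Almost surely, the bonds without a ring in $[0,t]$ cut $\Z$ into finite blocks. We apply Lemma~\ref{LemSymmetry} in each block and reverse the time of the Poisson processes. It follows that $\pi^{-1}$ has the law of the final state $\tilde\pi$ of the multi-species process in which bond $z$ is usable at time $u$ if and only if $z<f(t-u)$. Hence, jointly in $y\le0$,
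\[
h_y^f(o)=\#\{i\le y:\pi^{-1}(i)>x\}\stackrel{d}{=}\#\{i\le y:\tilde\pi(i)>x\}.
\]
Now regard the colors $>x$ as particles and reflect space by $i\mapsto x+1-i$. We obtain an ASEP with the step initial condition in which bond $z$ is usable at time $u$ if and only if
\[
z>\varphi(u):=x-f(t-u).
\]
We call these dynamics \emph{censored} and denote the height by $\tilde h$. We have shown that
\begin{equation}\label{eqDualLaw}
(h_y^f(o))_{y\le0}\stackrel{d}{=}(\tilde h(x-y,t))_{y\le0}.
\end{equation}

To compare $\tilde h$ with $h$, let $h^{(n)}$ be the height of the uncensored ASEP with only $n$ particles, started at $-n+1,\ldots,0$. By Lemma~\ref{LemOvertake} with $\eta^1$ empty, outside an event of probability $\delta_k(t)$ we have
\begin{equation}\label{eqFiniteSystem}
h^{(n)}(z,u)\ge\min\{n,h(z,u)-k\}\quad\text{for all }z\in\Z,\ u\le t.
\end{equation}
Suppose that \eqref{eqFiniteSystem} and the event on the right of~\eqref{eqDual} both hold. The points of the wall give $h(\varphi(u),u)\ge n+k$ for all $u\le t$. Thus $h^{(n)}(\varphi(u),u)=n$, which means that all $n$ particles stay strictly to the right of $\varphi$.

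Almost surely no clock rings at a discontinuity of $\varphi$. So the $n$-particle system never jumps across a censored bond, and it coincides with the censored $n$-particle system. Monotonicity of the censored dynamics now gives $\tilde h\ge h^{(n)}$. Using~\eqref{eqFiniteSystem} again, for every $y\le0$,
\[
h_0(y)+\tilde h(x-y,t)\ge\min\{n,\ h_0(y)+h(x-y,t)-k\}\ge n.
\]
Together with~\eqref{eqDualLaw} this proves the lemma.
\end{proof}

\subsection{The two inequalities}\label{SectProofComparison}

\begin{proof}[Proof of Proposition~\ref{PropComparison}]
(a) The inequality $h^f(z,u)\le h_0(y)+h(p;(z,u))$ holds for all $z$ at time $u=s$. Rings at bonds $z<f(u)$ preserve it by~\eqref{eqUpdate}. Rings at bonds $z\ge f(u)$ preserve it too, because there the left side is $0$ and the right side is non-negative.

(b) For integers $a<b\le0$, let $\eta_{[a,b]}$ be full on $(-\infty,a]$, equal to $\eta_0$ on $(a,b]$, and empty on $(b,\infty)$. Let $h_{[a,b]}$ be $h_0(b)$ plus the height of the ASEP with wall $f$ started from $\eta_{[a,b]}$.

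For $a<b<c$ we have $\eta_{[a,b]}\le\eta_{[a,c]}\le\eta_{[b,c]}$. Moreover, $\eta_{[a,c]}-\eta_{[a,b]}$ consists of the $h_0(b)-h_0(c)$ right-most particles of $\eta_{[b,c]}-\eta_{[a,b]}$. By Lemma~\ref{LemOvertake}, with probability at least $1-\delta_k(t)$,
\[
h_{[a,c]}(o)\ge\min\{h_{[a,b]}(o),h_{[b,c]}(o)\}-k.
\]
Bisect $[-2^m,0]$ repeatedly down to unit intervals. There are $m$ generations and $2^m-1$ bisections. For a unit interval, $\eta_{[b-1,b]}$ is a step, and $h_{[b-1,b]}=h_0(y)+h_y^f$ with $y=b$ if $\eta_0(b)=1$ and $y=b-1$ otherwise. So with probability at least $1-(2^m-1)\delta_k(t)$,
\[
h_{[-2^m,0]}(o)\ge\min_{y\le0}\{h_0(y)+h_y^f(o)\}-mk.
\]
Initially $h_{[-2^m,0]}$ and $h^f$ agree on $[-2^m,\infty)$. They therefore agree at $o$ except with probability at most $\Pb(\Xi>x+2^m)$. It remains to apply Lemma~\ref{LemDual} with $n+mk$ in place of $n$.
\end{proof}

\section{Scaling limit}\label{SectLimit}

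\subsection{One particle}

From now on the wall $f$ and the initial configuration $\eta_0$ may depend on a parameter $T\to\infty$, while $q\in[0,1)$ is fixed. An \emph{observation} is a $T$-dependent triple $(n,x,t)$ consisting of a label, a site and a time, with
\begin{equation}
x=\xi T+(\hat\xi+o(1))T^{2/3},\qquad t=\theta T+(\hat\theta+o(1))T^{2/3},\qquad\theta>0.
\end{equation}
We study $x_n^f(t)$ near $x$, and write $o=(x,t)$. For $p=(y,s)\in\partial_t$ define
\begin{equation}
\Delta(p)=h_0(y)+H(o-p)-n,\qquad\gamma(p)=\frac{\Delta(p)}{\sigma(o-p)},
\end{equation}
the latter when $|x-y|<t-s$. In view of Proposition~\ref{PropComparison}(a), $\Delta(p)$ is the margin by which the boundary point $p$ allows $n$ particles to pass $x$ in the hydrodynamic approximation. The function $\gamma$ measures this margin in units of the fluctuations.

The places where the margin may be small are described by a finite or countable list of \emph{contacts} $(\rho_j,d_j)\in(0,1)\times(0,\theta]$, $j=1,2,\ldots$, independent of $T$ and with distinct $\rho_j$. Contact $j$ is located at
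\[
P_j=\big((\xi-(1-2\rho_j)d_j)T,\ (\theta-d_j)T\big).
\]
One reaches it from $(\xi T,\theta T)$ by following the characteristic of density $\rho_j$ backwards for a time $d_jT$. With $\chi_j=\rho_j(1-\rho_j)$, put
\begin{equation}\label{eqConstants}
c_j=\frac{\chi_j^{2/3}d_j^{1/3}}{\rho_j},\qquad
\tau_j(p)=\frac{y-x+(1-2\rho_j)(t-s)}{2\chi_j^{1/3}(d_jT)^{2/3}}.
\end{equation}
The distance of $p$ from the contacts is measured by
\begin{equation}
N(p)=\min_j\ j\,\big(1+T^{-2/3}|p-P_j|\big).
\end{equation}
The factor $j$ matters only for infinitely many contacts. We write $p_T\to_j\tau$ if $p_T\in\partial_t$, $|p_T-P_j|=O(T^{2/3})$ and $\tau_j(p_T)\to\tau$.

\begin{assumption}\label{Assumption}
There is a list of contacts with the following properties.
\begin{itemize}
\item[(a)] There are $\e>0$, $M\in\R$ and $\kappa>3/4$ such that for all large $T$, every $p=(y,s)\in\partial_t$ with $\Delta(p)\le\e T$ satisfies $|x-y|+\e T\le t-s$ and
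\begin{equation}\label{eqGrowth}
\gamma(p)\ge(\kappa\log N(p))^{2/3}-M.
\end{equation}
\item[(b)] For each $j$ there is a lower semicontinuous $g_j:\R\to\R\cup\{+\infty\}$ such that:
\begin{itemize}
\item[(i)] if $p_T\to_j\tau$ along a subsequence, then $\liminf\gamma(p_T)\ge g_j(\tau)$ along it;
\item[(ii)] if $g_j(\tau)<\infty$, there are $p_T\to_j\tau$ with $\gamma(p_T)\to g_j(\tau)$.
\end{itemize}
\end{itemize}
\end{assumption}

Condition (b) is convergence of epigraphs. It is weaker than locally uniform convergence, and it allows the wall to jump or to oscillate on small scales.

\begin{thm}\label{ThmOne}
Let $q\in[0,1)$ and let the observation $(n,x,t)$ satisfy Assumption~\ref{Assumption}. Then for every $S\in\R$,
\begin{equation}\label{eqMain}
\lim_{T\to\infty}\Pb\big(x_n^f(t)\ge x-ST^{1/3}\big)=\prod_j\Pb\Big(\sup_{\tau\in\R}\{\cA_2(\tau)-g_j(\tau)\}\le S/c_j\Big).
\end{equation}
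\end{thm}

\begin{remark}
Let us explain how \cite[Theorem~4.4]{BBF} is recovered. Take $q=0$, the step initial condition, $(n,x,t)=(\alpha T,\xi T,T)$ up to rounding, and the single contact $(\sqrt{\alpha/\alpha_0},\alpha_0)$. Then $c_1$ is the constant $\tilde c_1$ of~\cite{BBF}, and $\tau_1$ is asymptotically the parameter $\tau$ used there.

For a point of the wall put $u=T-s$ and choose $\rho=\min\{1,\sqrt{n/u}\}$ in~\eqref{eqH}. With the threshold function $f_0$ of~\cite{BBF}, this gives
\[
\Delta(p)\ge\rho\,\big(f(s)-Tf_0(s/T)\big)-O(1),
\]
with equality to first order near the contact. Outside the window, the bracket is at least of order $T$ by their hypothesis. Inside, it equals $\tilde c_1T^{1/3}g_T(\tau)+O(1+|\tau|^3)$, where $g_T(\tau)\ge\tau^2/2-M$. Also $\Delta(y,0)\ge\Delta(0,0)$ for $y\le0$. If the macroscopic width of the window is small, as in the proof in~\cite{BBF}, then (a) follows with room to spare. Condition (b) holds for the lower semicontinuous envelope of their $g$, which gives the same supremum. In the same way one obtains \cite[Theorem~4.7]{BBF} and, with several contacts, \cite[Theorem~2.5]{FG}.
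\end{remark}

\subsection{Several particles and times}

Given an observation and one of its contacts, let $\ell_j$ be the characteristic of density $\rho_j$ through $(\xi,\theta)$. Along it, $o$ converges to $(w_j,\theta)$, where $w_j=(\hat\xi-(1-2\rho_j)\hat\theta)/(2\chi_j^{1/3})$. Define
\begin{equation}\label{eqAj}
\cA^{(j)}(\tau)=\tau^2+d_j^{-1/3}\cL^{\ell_j}\big(w_j+d_j^{2/3}\tau,\ \theta-d_j;\ w_j,\ \theta\big)
\end{equation}
and
\begin{equation}\label{eqZ}
Z=\sup_j\ c_j\sup_{\tau\in\R}\{\cA^{(j)}(\tau)-g_j(\tau)\}.
\end{equation}
We distinguish different observations by a superscript $i$. All the $Z^i$ are built from one family of independent landscapes. Two contacts use the same landscape exactly when their characteristics coincide.

\begin{thm}\label{ThmJoint}
Let $q\in[0,1)$. Consider finitely many observations $(n^i,x^i,t^i)$ of the same ASEP with a wall, each satisfying Assumption~\ref{Assumption}. Then for all $S^i\in\R$,
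\begin{equation}
\lim_{T\to\infty}\Pb\big(x^f_{n^i}(t^i)\ge x^i-S^iT^{1/3}\text{ for all }i\big)=\Pb\big(Z^i\le S^i\text{ for all }i\big).
\end{equation}
\end{thm}

For a single observation the lines $\ell_j$ are distinct, so the $\cA^{(j)}$ are independent Airy$_2$ processes. Thus Theorem~\ref{ThmOne} is a special case of Theorem~\ref{ThmJoint}, which we prove in Section~\ref{SectAsymptotics}.

\subsection{Special case: linear walls}

Let $\mathrm F_1$ and $\mathrm F_2$ denote the GOE and GUE Tracy-Widom distribution functions.

\begin{prop}\label{PropLinear}
Take $q\in[0,1)$, the step initial condition, $v\in(0,1)$ and $\rho=1-v$.

(a) Let $f(s)=\lfloor vs\rfloor$. For $r\ge0$, $d>0$ and $w\in\R$, put $t=(r+d)T$ and $n=\lfloor\rho^2dT-2\rho\chi^{1/3}wT^{2/3}\rfloor$. In the sense of finite-dimensional distributions in $(r,d,w)$,
\begin{equation}
\frac{vt-n/\rho-x_n^f(t)}{\rho^{-1}\chi^{2/3}T^{1/3}}\to\sup_{w'\in U_r}\cL_r(w',0;w,d).
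\end{equation}
Here the $\cL_r$ are independent directed landscapes, $U_0=[0,\infty)$, and $U_r=\R$ for $r>0$.

(b) Let $f(s)=\lfloor aT+vs\rfloor$ for $s>0$, with $0<a<\rho$, and let $\sqrt\alpha=\rho-\sqrt{a\rho}$. Then
\begin{equation}
\lim_{T\to\infty}\Pb\big(x^f_{\lfloor\alpha T\rfloor}(T)\ge(1-2\sqrt\alpha)T-ST^{1/3}\big)=\mathrm F_1(2^{2/3}S/c_1)\,\mathrm F_2(S/c_2),
\end{equation}
with $c_1=\alpha^{1/3}v^{2/3}/\rho$ and $c_2=(1-\sqrt\alpha)^{2/3}\alpha^{-1/6}$.
\end{prop}

The limit in (a) is the KPZ fixed point with flat ($r>0$) or half-flat ($r=0$) initial data. At fixed $d$ it is, up to the usual normalizations, the Airy$_1$ or the Airy$_{2\to1}$ process~\cite{MQR}. Its one-point marginals at $q=0$ were obtained in \cite[Section~4.3]{BBF}.

\begin{proof}
Put $a=0$ in case (a). In case (b) put $t=T$, $n=\lfloor\alpha T\rfloor$ and $d=\alpha/\rho^2<1$. In both cases let $x=\lfloor aT+vt-n/\rho\rfloor$; in case (b) this is $(1-2\sqrt\alpha)T+O(1)$.

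For a point $(y,s)$ of the wall with $s>0$, put $u=t-s$. Then $x-y=vu-n/\rho+O(1)$, so that $\chi u-\rho(x-y)=n+O(1)$. The maximum in~\eqref{eqH} is attained at our $\rho$ only if $z=(1-2\rho)u$. Hence $\Delta/T$ is bounded below by a positive constant outside any macroscopic neighborhood of $u=dT$. In a small neighborhood, \eqref{eqExpand} gives
\[
\Delta(y,s)=\frac{\rho^2(u-n/\rho^2)^2}{4u}+O(1).
\]
So the wall has the single contact $(\rho,d)$. It satisfies~\eqref{eqGrowth}, and $\gamma(p_T)\to\tau^2$ for wall points $p_T\to_1\tau$.

For the initial points we always have $\Delta(y,0)\ge\Delta(0,0)$. In case (a) with $r>0$ this is of order $T$. In the other cases \eqref{eqH} gives $\Delta(y,0)\ge(1-\rho')|y|-O(1)$, with $\rho'=\rho$ in (a) and $\rho'=\sqrt\alpha$ in (b).

In case (a), Assumption~\ref{Assumption} therefore holds with $g_1(\tau)=\tau^2$ if $w+d^{2/3}\tau\in U_r$ and $g_1(\tau)=\infty$ otherwise. We have $w_1=w$, and $\ell_1$ is the characteristic of density $\rho$ through $(vr,r)$. It depends only on $r$, and different $r$ give different lines. Theorem~\ref{ThmJoint} gives the claim.

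In case (b) we have $g_1(\tau)=\tau^2$. There is a second contact $(\sqrt\alpha,1)$ at the origin, with $g_2(0)=0$ and $g_2=\infty$ elsewhere. Apply Theorem~\ref{ThmOne} and Lemma~\ref{LemAiry}(c).
\end{proof}

\subsection{Sharpness of the growth condition}

\begin{prop}\label{PropSharp}
Let $q\in[0,1)$ and $0<\kappa<3/4$. There are walls and an observation which, for the step initial condition, satisfy Assumption~\ref{Assumption} with this value of $\kappa$, one contact and $g_1(\tau)=\tau^2$, but for which the limit on the left of~\eqref{eqMain} is $0$ for every $S$.
\end{prop}

\begin{proof}
Take the observation from Proposition~\ref{PropLinear}(a) with $r=d=1/2$ and $w=0$. For a large integer $k$, let $g^{(k)}$ be the continuous function equal to $(\kappa\log k)^{2/3}$ on $[k,2k]$, equal to $\tau^2$ outside $[k-1,2k+1]$, and linear on the two remaining intervals. Set
\[
f_k(s)=\big\lfloor vs+c_1T^{1/3}(g^{(k)}(\tau)-\tau^2)\big\rfloor,\qquad\tau=\frac{\rho(s-T/2)}{2\chi^{1/3}(T/2)^{2/3}}.
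\]
For fixed $k$, the perturbation has slope $O(T^{-1/3})$ in $s$, so $f_k$ is a wall for large $T$. On the perturbed part, $\gamma=g^{(k)}(\tau)+o(1)$ by~\eqref{eqExpand}, and $N(p)\le Ck$. Hence, for $T$ larger than some $T_k$, condition (a) holds with the given $\kappa$ and with $\e,M$ independent of $k$.

If $M$ may depend on $k$, condition (a) also holds with $1$ in place of $\kappa$. So Theorem~\ref{ThmOne} applies to $f_k$ for fixed $k$, with limit function $g^{(k)}$. It gives
\[
\lim_{T\to\infty}\Pb\big(x_n^{f_k}(T)\ge x-c_1T^{1/3}\sqrt{\log k}\big)\le\Pb\Big(\max_{[k,2k]}\cA_2\le(\kappa\log k)^{2/3}+\sqrt{\log k}\Big).
\]
By stationarity and Lemma~\ref{LemAiry}(b), the right side tends to $0$ as $k\to\infty$. Now take $f=f_{k(T)}$ with $k(T)\to\infty$ slowly enough. The perturbation leaves every $O(T^{2/3})$-neighborhood of $P_1$, so (b) holds with $g_1(\tau)=\tau^2$.
\end{proof}

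\subsection{Asymptotics}\label{SectAsymptotics}

\begin{proof}[Proof of Theorem~\ref{ThmJoint}]
\emph{Reduction to $S=0$.} By~\eqref{eqParticleHeight}, the event $x_n^f(t)\ge x-ST^{1/3}$ equals $h^f(x',t)\ge n$, where $x'=\lceil x-ST^{1/3}\rceil-1$. Replacing $x$ by $x'$ changes $\Delta$ by $O(T^{1/3})$ everywhere. At the points considered in (a) it multiplies $\sigma$ by $1+O(T^{-2/3})$, and $\gamma=O(T^{2/3})$ there, so $\gamma$ changes by $O(1)$. Within $O(T^{2/3})$ of $P_j$ it adds $\rho_jST^{1/3}+O(1)$ to $\Delta$, by~\eqref{eqExpand}. Thus $(n,x',t)$ satisfies Assumption~\ref{Assumption} with $\e/2$, another $M$, and $g_j+S/c_j$ in place of $g_j$.

It therefore suffices to prove $\Pb(\bigcap_iE_T^i)\to\Pb(\bigcap_iE^i)$, where for each observation
\[
E_T=\{h^f(o)\ge n\},\qquad E=\{\cA^{(j)}(\tau)\le g_j(\tau)\text{ for all }j,\tau\}.
\]
Decreasing $\e$, we may also assume $t\le T/\e$.

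\emph{Lower bound for one observation.} Put $\Lambda=(\log T)^4$. Call $p=(y,s)\in\partial_t$ \emph{bad} if $h_0(y)+h(o-p)\le n+\Lambda$, that is, if
\begin{equation}\label{eqBad}
H(o-p)-h(o-p)\ge\Delta(p)-\Lambda.
\end{equation}
Apply Proposition~\ref{PropComparison}(b) with $k=\lceil(\log T)^2\rceil$ and $m=\lceil2\log_2T\rceil$. Both error terms tend to $0$, and $(m+1)k\le\Lambda$ for large $T$. Hence
\[
\Pb(E_T)\ge\Pb(\text{no point is bad})-o(1).
\]
Every boundary point satisfies $\Delta(p)>\e T$, or $\Delta(p)\le\e T$ and $N(p)>K$, or $N(p)\le K$. These three cases are treated in Lemmas~\ref{LemFar}, \ref{LemModerate} and~\ref{LemNear} below. The product in Lemma~\ref{LemNear} is at least $\Pb(E)$. Letting $T\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{eqLiminf}
\liminf_{T\to\infty}\Pb(E_T)\ge\Pb(E).
\end{equation}

\emph{Pathwise upper bound.} Choose a countable family $(j_l,\tau_l)$ with $g_{j_l}(\tau_l)<\infty$ such that, for each $j$, the points $(\tau_l,g_j(\tau_l))$ with $j_l=j$ are dense in the finite part of the graph of $g_j$. Since the $\cA^{(j)}$ are continuous, the events
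\[
E_{\infty,k}=\{\cA^{(j_l)}(\tau_l)\le g_{j_l}(\tau_l)\text{ for all }l\le k\}
\]
decrease to $E$ as $k\to\infty$. By (b)(ii) there are boundary points $p_l\to_{j_l}\tau_l$ with $\gamma(p_l)\to g_{j_l}(\tau_l)$. The inequality $h_0(y)+h(p;o)\ge n$ is the same as $X(p;o)\le\gamma(p)$. So Proposition~\ref{PropComparison}(a) gives
\[
E_T\subseteq E_{T,k}:=\{X(p_l;o)\le\gamma(p_l)\text{ for all }l\le k\}.
\]
With $j=j_l$, the point $p_l$ converges along $\ell_j$ to $(w_j+d_j^{2/3}\tau_l,\theta-d_j)$. By~\eqref{eqXlimit}, $X(p_l;o)\to\cA^{(j_l)}(\tau_l)$ in law, jointly over $l\le k$ and over all observations. The limits have continuous marginals. Hence
\begin{equation}\label{eqFinite}
\Pb(E^i_{T,k})\to\Pb(E^i_{\infty,k}),\qquad
\Pb\Big(\bigcap_iE^i_{T,k}\Big)\to\Pb\Big(\bigcap_iE^i_{\infty,k}\Big).
\end{equation}

\emph{Conclusion.} The inclusions $E_T^i\subseteq E^i_{T,k}$ imply
\[
0\le\Pb\Big(\bigcap_iE^i_{T,k}\Big)-\Pb\Big(\bigcap_iE_T^i\Big)\le\sum_i\big(\Pb(E^i_{T,k})-\Pb(E_T^i)\big).
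\]
By~\eqref{eqLiminf} and~\eqref{eqFinite}, the upper limit of the right side as $T\to\infty$ is at most $\sum_i(\Pb(E^i_{\infty,k})-\Pb(E^i))$. This tends to $0$ as $k\to\infty$, and $\Pb(\bigcap_iE^i_{\infty,k})\to\Pb(\bigcap_iE^i)$. The theorem follows.
\end{proof}

\subsubsection{Points with a macroscopic margin}

\begin{lem}\label{LemFar}
The probability that some $p$ with $\Delta(p)>\e T$ is bad tends to $0$.
\end{lem}

\begin{proof}
If such a point is bad, then $H(z,u)-h(z,u)\ge\e T/2$ at $(z,u)=o-p$. For the step initial condition $h(z,u)\ge(-z)_+$, so \eqref{eqH} gives $H(z,u)-h(z,u)\le(u-|z|)_+/4$. Therefore $(z,u)\in\cC_\e$, and $X(z,u)\ge\log T$ for large $T$. Cover $\cC_\e$ by $O(T^{2/3})$ squares and apply Proposition~\ref{PropMax} with $\lambda=1$. The probability is $O(T^{2/3}e^{-(\log T)^{3/2}})$.
\end{proof}

\subsubsection{Points far from the contacts}

\begin{lem}\label{LemModerate}
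We have
\[
\lim_{K\to\infty}\limsup_{T\to\infty}\Pb\big(\text{some }p\text{ with }\Delta(p)\le\e T\text{ and }N(p)>K\text{ is bad}\big)=0.
\]
\end{lem}

\begin{proof}
Since $\kappa>3/4$, we can choose $\lambda<4/3$ and $\beta$ with $1<\beta<\lambda\kappa$. Put $K_m=2^mK$ for $m\ge0$, and let
\[
F_m=\{p\in\partial_t:\Delta(p)\le\e T,\ K_m<N(p)\le2K_m\}.
\]
By (a), $o-p\in\cC_\e$ for $p\in F_m$. In particular $|p-P_1|=O(T)$, so $F_m$ is empty unless $K_m=O(T^{1/3})$.

Each $p\in F_m$ lies within distance $2K_mT^{2/3}/j$ of some $P_j$ with $j\le2K_m$. Both coordinates are non-decreasing along $\partial_t$. Hence the part of $\partial_t$ in such a ball is covered by $CK_m/j$ squares, and $F_m$ is covered by $CK_m\log K_m$ squares.

If $p\in F_m$ is bad, then \eqref{eqBad} and~\eqref{eqGrowth} give, for large $T$,
\[
X(o-p)\ge S_m:=(\kappa\log K_m)^{2/3}-M-1.
\]
For $K$ and $T$ large and $F_m\ne\emptyset$, we have $0\le S_m\le\log T$ and $\lambda S_m^{3/2}\ge\beta\log K_m$. By Proposition~\ref{PropMax}, the probability in the statement is at most $C\sum_{m\ge0}K_m^{1-\beta}\log K_m$. This tends to $0$ as $K\to\infty$.
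\end{proof}

\subsubsection{Points near the contacts}

\begin{lem}\label{LemNear}
For every $K$ there is $K'$ such that
\[
\liminf_{T\to\infty}\Pb(\text{no }p\text{ with }N(p)\le K\text{ is bad})\ge\prod_{j\le K}\Pb\Big(\sup_{|\tau|\le K'}\{\cA_2(\tau)-g_j(\tau)\}\le0\Big).
\]
\end{lem}

\begin{proof}
The points in question belong to the sets $V_j=\{p\in\partial_t:|p-P_j|\le KT^{2/3}\}$, $j\le K$. Choose $K'$ so that $|\tau_j|\le K'$ on $V_j$ for all $j\le K$ and large $T$.

We move the points $o-p$, $p\in V_j$, to the common time $u_j=d_jT+T^{3/4}$. Set
\[
Q_j(\tau)=\big(\lfloor(1-2\rho_j)u_j-2\chi_j^{1/3}(d_jT)^{2/3}\tau\rfloor,\ u_j\big),\qquad A_{j,T}(\tau)=X(Q_j(\tau)).
\]
By Theorem~\ref{ThmACH} with $u_j$ in place of $T$, each $A_{j,T}$ converges in law, uniformly on compact sets, to an Airy$_2$ process $A_j$. Apply Proposition~\ref{PropLandscapes} to the distinct characteristics of densities $\rho_j$ through the origin. It shows that the convergence is joint and that the $A_j$ are independent.

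For $p\in V_j$ write $\bar p=o-p$ and $\bar p^+=Q_j(\tau_j(p))$. By~\eqref{eqConstants}, the vector $\bar p^+-\bar p$ lies within distance $1$ of the ray $z=(1-2\rho_j)u$. Its time coordinate is $T^{3/4}(1+o(1))$. Uniformly on $V_j$, \eqref{eqExpand} and Lemma~\ref{LemTails}(a) give
\begin{gather*}
H(\bar p)+H(\bar p^+-\bar p)=H(\bar p^+)+O(T^{1/12}),\\
\Pb\big(h(\bar p;\bar p^+)\le H(\bar p^+-\bar p)+T^{3/10}\big)\to1.
\end{gather*}
We apply Lemma~\ref{LemRestart} to the points $\bar p$, with
\[
a_{\bar p}=H(\bar p)-\Delta(p)+\Lambda,\qquad b_{\bar p}=H(\bar p^+-\bar p)+T^{3/10}.
\]
It shows that, up to an event of probability $o(1)$, the existence of a bad point in $V_j$ implies
\[
M_{j,T}:=\sup_{p\in V_j}\{A_{j,T}(\tau_j(p))-\hat\gamma(p)\}\ge0,\qquad\text{where }\hat\gamma(p)=\frac{\Delta(p)-2T^{3/10}}{\sigma(\bar p^+)}.
\]
Here $\hat\gamma=(1+o(1))\gamma+o(1)$ uniformly on $V_j$.

Along any sequence $T\to\infty$, use a Skorokhod representation in which $A_{j,T}\to A_j$ almost surely. Take nearly maximizing points $p_T$ and a subsequence on which $\tau_j(p_T)$ converges. Condition (b)(i) then gives
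\[
\limsup_{T\to\infty}M_{j,T}\le\sup_{|\tau|\le K'}\{A_j(\tau)-g_j(\tau)\}.
\]
By Fatou's lemma and independence,
\[
\liminf_{T\to\infty}\Pb(M_{j,T}<0\text{ for all }j\le K)\ge\prod_{j\le K}\Pb\Big(\sup_{|\tau|\le K'}\{\cA_2(\tau)-g_j(\tau)\}<0\Big).
\]
By Lemma~\ref{LemAiry}(a), the strict inequality on the right can be replaced by a weak one.
\end{proof}

\appendix

\section{Results from the literature}\label{App}

The directed landscape $\cL(w,r;w',r')$, $r<r'$, is the random continuous function constructed in~\cite{DOV}. Its law is invariant under translations of space and time. Almost surely, for all $r<r'<r''$ and all $w,w''$,
\begin{equation}\label{eqComposition}
\cL(w,r;w'',r'')=\max_{w'\in\R}\{\cL(w,r;w',r')+\cL(w',r';w'',r'')\}.
\end{equation}
Both $d^{-1/3}\cL(d^{2/3}\tau,0;0,d)+\tau^2$ and $d^{-1/3}\cL(0,0;d^{2/3}\tau,d)+\tau^2$ are Airy$_2$ processes in $\tau$. The Airy$_2$ process is stationary, is invariant in law under $\tau\mapsto-\tau$, and has marginal $\mathrm F_2$.

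The next statement is \cite[Theorem~2.12(1)]{ACH1} in the notation~\eqref{eqLT}. Their velocity $\alpha$ is our $1-2\rho$, and their scaling parameter is $2/T$.

\begin{thm}\label{ThmACH}
Fix $q\in[0,1)$, a characteristic $\ell$, and a finite set of non-negative times. Jointly over all $r<r'$ in this set, the functions $(w,w')\mapsto\cL_T^\ell([w,r];[w',r'])$ converge in law, uniformly on compact sets, to $(w,w')\mapsto\cL(w,r;w',r')$.
\end{thm}

For a bijection $\pi$ of $\Z$, let $W_z\pi$ be obtained by exchanging $\pi(z)$ and $\pi(z+1)$ with probability $1$ if $\pi(z)<\pi(z+1)$, and with probability $q$ otherwise. Different applications use independent randomness. The color-position symmetry of Amir-Angel-Valk\'o~\cite{AAV} and Borodin-Bufetov~\cite{BB} reads as follows.

\begin{lem}\label{LemSymmetry}
For all $z_1,\ldots,z_k\in\Z$, the inverse of the random permutation $W_{z_k}\cdots W_{z_1}\mathrm{id}$ has the law of $W_{z_1}\cdots W_{z_k}\mathrm{id}$.
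\end{lem}

\begin{lem}\label{LemTails}
(a) For every $\e>0$,
\[
\lim_{S\to\infty}\ \sup_{u\ge2,\ |z|\le(1-\e)u}\Pb\big(h(z,u)\ge H(z,u)+Su^{1/3}\big)=0.
\]
(b) If $z=(1-2\rho)u\in\Z$ and $0<\delta<\min\{\rho,1-\rho\}$, then
\[
\Pb\big(h(z,u)\le H(z,u)-\delta^2u\big)\le\exp\Big(-\frac{4\delta^3u}{3(\chi+\delta)}\Big).
\]
For $\delta^2u=S\sigma(z,u)$ the exponent equals $-\frac43S^{3/2}\chi/(\chi+\delta)$.
\end{lem}

Part (a) is contained in the bound (B.1) of Aggarwal-Corwin-Ghosal \cite[Appendix~B]{ACG}. Part (b) is a form of the estimate of Landon-Sosoe \cite[Section~2.6]{LS}, which rests on an identity going back to Rains~\cite{R} and Emrah-Janjigian-Sepp\"al\"ainen~\cite{EJS}. Since the constant matters for us, we recall the derivation.

\begin{proof}[Proof of (b)]
Put $a=\rho+\delta$, $b=\rho-\delta$ and $\vartheta=\frac{b(1-a)}{a(1-b)}<1$. Let $\mu_y$ be the product measure with density $a$ on the sites $\le y$ and density $b$ on the others. Let $h'$ be the height of the ASEP started from $\mu_0$, normalized by $h'(0,0)=0$ and evolving by~\eqref{eqUpdate}. Then $h'\le h$ by monotonicity. Moreover, $h'(z,u)-h'(z,0)$ is the net current through bond $z$, and
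\[
\vartheta^{h'(z,0)}\mu_0=\Big(\frac{1-b}{1-a}\Big)^z\mu_z.
\]
Consider first the process on $\{-K,\ldots,K\}$. At the left end particles enter at rate $Ra$ and leave at rate $L(1-a)$. At the right end they enter at rate $Lb$ and leave at rate $R(1-b)$. Let $\mathcal G$ be the generator matrix with the entries for right and left jumps across bond $z$ multiplied by $\vartheta$ and $\vartheta^{-1}$. Checking each bond and using $R-L=1$, we find
\[
\frac{(\mu_z\mathcal G)(\eta)}{\mu_z(\eta)}=(\eta(-K)-a)+\sum_{i=-K}^{K-1}(\eta(i+1)-\eta(i))+(b-\eta(K))=b-a.
\]
The Feynman-Kac formula, and Fatou's lemma as $K\to\infty$, give
\[
\E\,\vartheta^{h(z,u)}\le\E\,\vartheta^{h'(z,u)}\le e^{(b-a)u}\Big(\frac{1-b}{1-a}\Big)^z.
\]
Since $H(z,u)=\rho^2u$, Markov's inequality bounds the logarithm of the probability in (b) by
\[
\int_b^a\frac{(\rho^2-\delta^2)u-\nu(1-\nu)u+\nu z}{\nu(1-\nu)}\,d\nu=-u\int_b^a\frac{\delta^2-(\nu-\rho)^2}{\nu(1-\nu)}\,d\nu\le-\frac{4\delta^3u}{3(\chi+\delta)}.\qedhere
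\]
\end{proof}

\begin{lem}\label{LemAiry}
(a) For every $K>0$ and $g:[-K,K]\to\R\cup\{+\infty\}$, the law of $\sup_{|\tau|\le K}\{\cA_2(\tau)-g(\tau)\}$ has no atom in $\R$.

(b) Almost surely, $(\log k)^{-2/3}\max_{[0,k]}\cA_2\to(3/4)^{2/3}$ as $k\to\infty$.

(c) $\Pb(\sup_{\tau\in\R}\{\cA_2(\tau)-\tau^2\}\le S)=\mathrm F_1(2^{2/3}S)$.
\end{lem}

Part (a) follows from the Brownian Gibbs property of Corwin-Hammond~\cite{CH}, applied on $[-K-1,K+1]$. It shows that the law of $\cA_2(\tau)-\tau^2$ on $[-K,K]$ is absolutely continuous with respect to a Brownian motion of diffusion coefficient $2$ plus an independent Gaussian constant. For the latter process the claim is clear. Part (b) is Theorem~1.1(i) of Basu-Bhattacharjee~\cite{BaBh}, and (c) is Corollary~1.3 of Johansson~\cite{J}.

\end{document}
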